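# Model theoretic stability without Hilbert spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a stable theory of non-compact complete metric groups whose geometry is neither discrete nor Hilbertian. No non-compact space interpretable in it embeds uniformly into a Hilbert space, or into any Banach space of non-trivial type. Conversely, no ball of an infinite-dimensional Banach space embeds uniformly into a space interpretable in it. The theory has no strongly minimal imaginaries, and all its types are contractible. It is not superstable, and the corresponding question for uncountably categorical theories is left open.

## §1 Introduction and Preliminaries

Our setting is a monster model $\mathfrak C$ of a countable complete theory in continuous logic. We study the metric spaces which can be interpreted in $\mathfrak C$, allowing parameters, infinite tuples, type-definable sets and quotients (Definition 1.1). The question is whether stability forces any of these spaces to have a familiar geometry.

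Morley's theorem for complete metric structures was proved by Shelah and Usvyatsov [ShUs06] and, independently, by Ben-Yaacov [BY05]. It raised the problem of finding the geometry responsible for categoricity. Two answers are known.

The first is the classical one, a strongly minimal set. Its continuous theory was developed by Hanson [Ha20]. The second is Hilbert space, which interprets no strongly minimal set. Shelah and Usvyatsov [ShUs19] showed that a non-separable model of an uncountably categorical Banach theory is prime over a Morley sequence isometric to an orthonormal basis.

The Hilbert space in [ShUs19] is produced by stability and the linear structure alone. Categoricity is needed only to show that it controls the model. In the same spirit, Krivine and Maurey [KrMa81] found a copy of some $\ell_p$ in every infinite-dimensional stable Banach space.

The stable structures without linear structure that are known to us fit the same picture. Discrete structures, probability algebras, randomizations, $\mathbb R$-trees and metric valued fields all interpret a non-compact space which embeds uniformly into a Hilbert space. This includes the stable theories shown in [Ha23] to have no infinite discrete imaginaries. For Hilbert spaces arising from definable kernels, see Chevalier and Hrushovski [ChHr21].

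Our main theorem, 7.1, shows that stability alone does not imply this picture. It gives a stable theory in which every non-compact interpretable space contains expanders at arbitrarily small scales, while no interpretable space contains a uniform copy of the Hilbert ball. The maps excluded here are not assumed to be definable. All reducts inherit these properties, so there is also such an example among pure metric spaces.

This falls short of the structure problem for categorical theories. Our theory is not superstable (Claim 4.2). What we show is that a positive solution, outside the Banach setting, must use more than stability even to *find* a strongly minimal set or a Hilbert space.

The construction combines two old ideas. From Lawson's compact semilattice with no interval homomorphisms [Law70] (see also [Gi87]) we take the use of logarithmic sizes, for which a union is hardly larger than its larger part. From the theory of pathological submeasures [HeCh75], [To76] we take a family of small sets which covers every point many times.

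On the side of topological groups, the closest result we know is due to Glasner and Weiss [GlWe10]. They show that a quotient of $\ell_4$ by a discrete subgroup can be reflexively representable and have no non-trivial unitary representations. That group is locally a Banach space, and their theorem does not concern its first order theory or its imaginaries.

$$*\qquad*\qquad*$$

Here is the plan of the paper.

In §2 we define the structure. It is a group of functions on a Cantor set, with one norm-like predicate for each cell of the Cantor set.

In §3 we prove an approximate extension lemma and deduce quantifier elimination. Stability follows in §4.

In §5 we patch together realizations of a type. This places every graph of bounded degree inside every non-algebraic type, and rules out embeddings *into* Hilbert space.

In §6 we rule out embeddings *of* Hilbert space. The main theorem and its consequences are collected in §7.

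$$*\qquad*\qquad*$$

We use the basic notions of continuous logic from [BBHU08] and [BU10]. Sets of parameters are small, and tuples are finite or countable. On $\mathfrak C^\omega$ we use the metric $d(\bar a,\bar b)=\sup_j2^{-j}d(a_j,b_j)$. The set of realizations of a type $p$ is denoted by $p(\mathfrak C)$.

**1.1 Definition.** 1) An *interpretable space over $A$* is a pair $(X,\rho)$ such that $X\subseteq\mathfrak C^\omega$ is type-definable over $A$, and $\rho$ is a pseudometric on $X$ whose value at $(\bar a,\bar b)$ is a continuous function of $\operatorname{tp}(\bar a\bar b/A)$. We call it *non-compact* if it is not totally bounded.

2) A map $f$ between pseudometric spaces is a *uniform embedding* if it is uniformly continuous, and for each $\varepsilon>0$ there is $\delta>0$ such that points at distance $\ge\varepsilon$ have images at distance $\ge\delta$.

**1.2 Remark.** Every type-definable subset of an imaginary sort of $\mathfrak C$, or of a reduct of $\mathfrak C$, gives an interpretable space. By compactness, $\rho$ is uniformly continuous with respect to $d$.

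We shall use three known results.

**1.3 Fact** ([BU10]). A theory is stable iff every indiscernible sequence $\langle\bar a_i\bar b_i:i<\omega\rangle$ of finite tuples satisfies $\operatorname{tp}(\bar a_0\bar b_1)=\operatorname{tp}(\bar a_1\bar b_0)$. In this case, if $\langle \bar a_i:i<\omega\rangle$ is indiscernible over $A$, then $\operatorname{tp}(\bar a_i\bar a_j/A)$ is the same for all $i\ne j$.

**1.4 Fact** (Lafforgue [Laf09]). There are finite connected graphs $\Gamma_j$ of uniformly bounded degree, with $|\Gamma_j|\to\infty$, having the following property. For each Banach space $E$ of non-trivial type there is $C$ such that, for all $j$, every $f:\Gamma_j\to E$ with $\|f(u)-f(u')\|\le1$ on edges satisfies
$$\frac1{|\Gamma_j|^2}\sum_{u,u'\in\Gamma_j}\|f(u)-f(u')\|^2\le C.$$

All uniformly convex spaces have non-trivial type. For Hilbert spaces, any sequence of expanders will do.

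**1.5 Fact** (Dvoretzky [Dv61]). In an infinite-dimensional Banach space there are, for every $N$, vectors $e_0,\dots,e_{N-1}$ such that for all real $t_i$,
$$\tfrac12\Big(\sum t_i^2\Big)^{1/2}\le\Big\|\sum t_ie_i\Big\|\le\Big(\sum t_i^2\Big)^{1/2}.$$

## §2 Main context – logarithmic sizes

**2.1 Definition.** For $n<\omega$ put
$$L_n=2^{n+1},\qquad R_n=2^{L_n},\qquad N_n=(n+2)^{R_n+3}.$$

1) Let $\Sigma_n$ be the set of $R_n$-element subsets of $\{0,\dots,N_n-1\}$. For $i<N_n$ let $B_{n,i}=\{s\in\Sigma_n:i\notin s\}$. These sets cover $\Sigma_n$, since $R_n<N_n$.

2) For $E\subseteq\Sigma_n$ let $\operatorname{cov}(E)$ be the least number of sets $B_{n,i}$ which cover $E$, and let
$$c_n(E)=\min\Big\{1,\ \frac{\log_2\max(1,\operatorname{cov}(E))}{L_n}\Big\}.$$

3) For $f:\Sigma_n\to[0,1]$ let
$$F_n(f)=\max_{\emptyset\ne E\subseteq\Sigma_n}\min\Big\{c_n(E),\ \min_{s\in E}f(s)\Big\}.$$
This is the Sugeno integral [Su74] of $f$ with respect to $c_n$.

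**2.2 Observation.** The function $c_n$ is monotone. It satisfies $c_n(\emptyset)=c_n(B_{n,i})=0$, $c_n(\Sigma_n)=1$, and
$$c_n(E\cup E')\le\max\{c_n(E),c_n(E')\}+2^{-n-1}.$$

*Proof.* Any $R_n$ indices lie in some $s\in\Sigma_n$, and this $s$ avoids the corresponding sets $B_{n,i}$. So $\operatorname{cov}(\Sigma_n)>R_n$. The inequality holds because $\operatorname{cov}$ is subadditive. The rest is immediate. $\square$

**2.3 Claim.** 1) $F_n$ is monotone and $1$-Lipschitz for the supremum norm. It sends the constant function $t$ to $t$.

2) $F_n(\max\{f,g\})\le\max\{F_n(f),F_n(g)\}+2^{-n-1}$.

3) $F_n(1_E)=c_n(E)$. In particular, $F_n(f)=0$ whenever $f$ vanishes outside some $B_{n,i}$.

*Proof.* Parts (1) and (3) follow from the definition and 2.2.

For (2), let $t$ be the left side, attained at $E$. We may assume $t>2^{-n-1}$. The set $E$ is the union of $\{s\in E:f(s)\ge t\}$ and $\{s\in E:g(s)\ge t\}$. By 2.2, one of these has $c_n\ge t-2^{-n-1}>0$. It witnesses that $F_n(f)$ or $F_n(g)$ is at least $t-2^{-n-1}$. $\square$

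We now iterate these operations along a tree.

**2.4 Definition.** 1) Let $\Omega=\prod_n\Sigma_n$ and $\mathcal T_m=\prod_{n<m}\Sigma_n$. The members of $\mathcal T_m$ are the *nodes of level $m$*. The *cell* $[v]$ of a node $v$ is the set of points of $\Omega$ extending $v$.

2) For a clopen $U\subseteq\Omega$ we define numbers $|U|_v\in[0,1]$. At all sufficiently large levels each cell is contained in $U$ or disjoint from it, and we put $|U|_v=1$ or $0$ accordingly. Going back towards the root, for $v\in\mathcal T_m$ we put
$$|U|_v=F_m\big(s\mapsto|U|_{v^\frown s}\big).$$
Since $F_m$ preserves constants, the starting level does not matter, and this equation holds at every node.

**2.5 Claim.** Let $v\in\mathcal T_m$.

1) $|U|_v$ is monotone in $U$ and depends only on $U\cap[v]$.

2) $|U\cup U'|_v\le\max\{|U|_v,|U'|_v\}+2^{-m}$.

3) For every $r\in[0,1]$ there is a clopen $U\subseteq[v]$ such that $|U|_v$ is within $2^{-m}$ of $r$.

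*Proof.* Parts (1) and (2) are proved by downward induction on $m$. In (2) there is no error at large levels. In the induction step, the successors of $v$ contribute an error of $2^{-m-1}$, and 2.3(2) contributes another $2^{-m-1}$.

For (3), note that $U=\bigcup_{s\in E}[v^\frown s]$ has $|U|_v=c_m(E)$. Enlarge $E$ from $\emptyset$ to $\Sigma_m$ one element at a time. Singletons have $c_m=0$, so by 2.2 the value goes from $0$ to $1$ in steps of at most $2^{-m-1}$. $\square$

**2.6 Definition.** Let $V$ be a vector space of countably infinite dimension over $\mathbb F_2$. Let $G_0$ be the group of locally constant functions $\Omega\to V$. For $x\in G_0$ and a node $v$ put
$$|x|_v=|\operatorname{supp}x|_v,\qquad\pi_vx=x\cdot1_{[v]}.$$
Define also
$$\|x\|=\sup_m\ 2^{-m}\max_{v\in\mathcal T_m}\ \sup_{z\in G_0}\big|\,|x+z|_v-|z|_v\big|,\qquad d(x,y)=\|x+y\|.$$

The function $\|\cdot\|$ is subadditive. If $x\neq 0$, then $|x|_v=1$ for some $v$, so $\|x\|>0$. Hence $d$ is an invariant metric bounded by $1$.

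**2.7 Claim.** The following hold in $G_0$, for $v\in\mathcal T_m$.

(A) $|0|_v=0$ and $|x|_v=F_m(s\mapsto|x|_{v^\frown s})$.

(B) $|x+y|_v\le\max\{|x|_v,|y|_v\}+2^{-m}$.

(C) The maps $\pi_u$ are additive, and $x=\sum_{u\in\mathcal T_m}\pi_ux$. If $w$ extends or equals $v$, then
$$\Big|\sum_{u\in\mathcal T_m}\pi_ux_u\Big|_w=|x_v|_w.$$

(D) $\big|\,|x|_v-|y|_v\big|\le2^md(x,y)$, and $\|x\|\le\max_{u\in\mathcal T_m}|x|_u+2^{-m}$.

*Proof.* Only the last inequality is not immediate from 2.5 and the definitions. Let $\eta=\max_{u\in\mathcal T_m}|x|_u$. Applying (B) in both directions gives
$$\big|\,|x+z|_u-|z|_u\big|\le\eta+2^{-m}\qquad(u\in\mathcal T_m).$$
By (A) and 2.3(1), the same bound holds at smaller levels. The larger levels contribute at most $2^{-m-1}$ to the supremum defining $\|x\|$. $\square$

By (D), the predicates $|\cdot|_v$ are uniformly continuous. So are the maps $\pi_v$: since $|\pi_vx|_w\le|x|_w$ for all $w$, (D) gives $\|\pi_vx\|\le2^n\|x\|+2^{-n}$ for every $n$.

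**2.8 Convention.** Let $G$ be the completion of $G_0$, as a structure in the countable vocabulary consisting of $0$, $+$, all $\pi_v$ and all $|\cdot|_v$. From now on $T=\operatorname{Th}(G)$, and $\mathfrak C$ is a monster model of $T$.

Statements (A)–(D) are universal closed conditions, so they hold in $\mathfrak C$. The constant functions are at distance $1$ from each other, so no model of $T$ is compact.

We call the numbers $|x|_v$ the *sizes* of $x$. The error in (B) tends to $0$ as the level grows. We exploit this by proving estimates at a large level and carrying them back to a fixed one.

**2.9 Observation** (Descent). Let $x,y,y'\in\mathfrak C$, $m\le n$, $v\in\mathcal T_m$ and $\eta\ge 0$.

1) If $|x|_w\le|y|_w+\eta$ for all $w\in\mathcal T_n$, then $|x|_v\le|y|_v+\eta$.

2) If all sizes of $x$ at level $n$ lie in some interval, then so does $|x|_v$.

3) If $|x|_w\le\max\{|y|_w,|y'|_w\}+\eta$ for all $w\in\mathcal T_n$, then
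$$|x|_v\le\max\{|y|_v,|y'|_v\}+\eta+2^{-m}.$$

*Proof.* Use (A) and 2.3, one level at a time. In (3) the new errors add up to $\sum_{m\le k<n}2^{-k-1}\le2^{-m}$. $\square$

## §3 Approximations to formulas and types

For a tuple $\bar a$ and a finite set $J$ of its indices, write $\bar a[J]=\sum_{j\in J}a_j$.

**3.1 Definition.** For finite tuples $\bar a,\bar b$ of the same length, let
$$\partial_m(\bar a,\bar b)=\max_{J}\ \max_{v\in\mathcal T_m}\big|\,|\bar a[J]|_v-|\bar b[J]|_v\big|.$$
By 2.9(1), this is non-decreasing in $m$.

**3.2 Lemma.** Let $\bar a,\bar b$ be finite tuples of the same length from $G_0$, let $x\in G_0$, and let $m<\omega$. Then there is $y\in G_0$ such that
$$\partial_m(\bar ax,\bar by)\le\partial_m(\bar a,\bar b)+3\cdot2^{-m}.$$

*Proof.* Put $\eta=2^{-m}$. For each $v\in\mathcal T_m$, choose $J_v$ for which $r_v=|x+\bar a[J_v]|_v$ is as small as possible. We claim that for every $K$,

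$(*)_1\qquad |x+\bar a[K]|_v$ is within $\eta$ of $\max\{r_v,\ |\bar a[J_v\triangle K]|_v\}$.

The upper bound is (B). For the lower bound, minimality gives $r_v\le|x+\bar a[K]|_v$. Then (B) gives $|\bar a[J_v\triangle K]|_v\le|x+\bar a[K]|_v+\eta$.

By 2.5(3), choose a clopen $U_v\subseteq[v]$ with $|U_v|_v$ within $\eta$ of $r_v$. The entries of $\bar b$ take only finitely many values. Choose $e\in V$ outside the span of these values, and put
$$y=\sum_{v\in\mathcal T_m}\big(\pi_v\bar b[J_v]+e\cdot1_{U_v}\big).$$
Inside $[v]$, the support of $y+\bar b[K]$ is the union of $U_v$ and the support of $\bar b[J_v\triangle K]$. So by 2.5(1) and 2.5(2),

$(*)_2\qquad |y+\bar b[K]|_v$ is within $\eta$ of $\max\{|U_v|_v,\ |\bar b[J_v\triangle K]|_v\}$.

The maxima in $(*)_1$ and $(*)_2$ differ by at most $\partial_m(\bar a,\bar b)+\eta$. The lemma follows. $\square$

**3.3 Claim.** For every formula $\varphi(\bar x)$ and every $\varepsilon>0$ there are $m$ and $\eta>0$ such that, in $\mathfrak C$,
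$$\partial_m(\bar a,\bar b)<\eta\ \Longrightarrow\ |\varphi(\bar a)-\varphi(\bar b)|\le\varepsilon.$$

*Proof.* The implication is a universal closed condition, so it is enough to obtain it for tuples from $G_0$. Quantifiers may also be evaluated over the dense set $G_0$. Call a formula *good* if it has the stated property. Good formulas are closed under continuous connectives and uniform limits.

Suppose $m,\eta$ work for $\varphi(\bar x,z)$ and $\varepsilon$. Take $n\ge m$ with $3\cdot2^{-n}<\eta/2$. By 3.2, applied in both directions, $n$ and $\eta/2$ work for $\inf_z\varphi$ and for $\sup_z\varphi$. So good formulas are closed under quantifiers.

Consider an atomic formula $|\tau(\bar x)|_u$. Let $m$ be at least the level of $u$ and of every node occurring in the term $\tau$. On each cell of level $m$, the function $\tau(\bar a)$ agrees with some $\bar a[J]$, where $J$ depends only on $\tau$ and the cell. By 2.9(1),
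$$\big|\,|\tau(\bar a)|_u-|\tau(\bar b)|_u\big|\le\partial_m(\bar a,\bar b),$$
so this formula is good.

Finally, by 2.6, the atomic formula $d(\tau,\tau')$ is a uniform limit of formulas built from the preceding ones by connectives and quantifiers. So it is good as well. $\square$

**3.4 Corollary.** Two tuples $\bar a,\bar b$ have the same type over $A$ iff
$$|\bar a[J]+c|_v=|\bar b[J]+c|_v$$
for all finite $J$, all $c$ in the subgroup generated by $A$, and all nodes $v$. In particular, $T$ eliminates quantifiers. $\square$

## §4 Stability

**4.1 Theorem.** $T$ is stable.

*Proof.* Let $\langle\bar a_i\bar b_i:i<\omega\rangle$ be indiscernible. Fix $J,K$, and put $\alpha_i=\bar a_i[J]$ and $\beta_i=\bar b_i[K]$. By 1.3 and 3.4, it suffices to show that $\alpha_0+\beta_1$ and $\alpha_1+\beta_0$ have the same sizes.

Call these sizes $p_v$ and $q_v$. Then $|\alpha_i+\beta_j|_v$ equals $p_v$ when $i<j$, and equals $q_v$ when $i>j$. We have
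$$\alpha_2+\beta_1=(\alpha_2+\beta_3)+(\alpha_0+\beta_3)+(\alpha_0+\beta_1),$$
$$\alpha_1+\beta_2=(\alpha_1+\beta_0)+(\alpha_3+\beta_0)+(\alpha_3+\beta_2).$$
By (B), it follows that $|p_w-q_w|\le2\cdot2^{-n}$ for all $w\in\mathcal T_n$. By 2.9(1), the same bound holds at all levels below $n$. Letting $n\to\infty$, we get $p_v=q_v$ for every $v$. $\square$

The next claim is not needed later. It locates $T$ in the stability hierarchy.

**4.2 Claim.** For every infinite $\lambda$ there are $\lambda^{\aleph_0}$ types over a set of cardinality $\lambda$ which are pairwise at distance at least $1/2$. Hence $T$ is neither superstable nor $\aleph_0$-stable. In particular, by [ShUs06] or [BY05], it is not uncountably categorical.

*Proof.* For $t\in(0,1)$ let
$$H_t=\{x\in\mathfrak C:|x|_v\le t\text{ for all }v\}.$$
This is a subgroup, by (B) and 2.9(2).

For each $n$, 2.5(3) and 2.9(2) give a clopen $U$ whose sizes at all levels $\le n$ are within $2^{-n}$ of $t$. Applying compactness to the functions $e\cdot1_U$, $e\in V$, we obtain elements $e_{t,\alpha}\in H_t$ for $\alpha<\lambda$ such that all sizes of $e_{t,\alpha}+e_{t,\beta}$ equal $t$ whenever $\alpha\ne\beta$.

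Suppose that all sizes of $x$ equal $t$, and that $z\in H_s$ with $s<t$. For large $n$, (B) gives $|x+z|_w\ge t-2^{-n}$ for all $w\in\mathcal T_n$. By 2.9(2), the size of $x+z$ at the root is at least $t$. Thus $\|x+z\|\ge t$.

Now take $1>t_0>t_1>\dots>1/2$. For $\nu\in{}^\omega\lambda$, the conditions
$$x+\sum_{j<k}e_{t_j,\nu(j)}\in H_{t_k}\qquad(k<\omega)$$
are finitely satisfiable. Suppose that $\nu$ and $\nu'$ first differ at $k$, and that $x$ and $x'$ realize the corresponding conditions. Then
$$x+x'\in e_{t_k,\nu(k)}+e_{t_k,\nu'(k)}+H_{t_{k+1}},$$
so $d(x,x')\ge t_k>1/2$. $\square$

## §5 Patching and graphs

The operations $+$ and $\pi_v$ are applied to tuples coordinatewise.

**5.1 Claim** (Patching). If the tuples $\bar a_v$, $v\in\mathcal T_m$, all realize the complete type $p$ over $A$, then so does $\bar b=\sum_v\pi_v\bar a_v$.

*Proof.* We use 3.4. By (C),
$$\bar b[J]+c=\sum_{v\in\mathcal T_m}\pi_v(\bar a_v[J]+c).$$
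At a node $w$ extending or equal to $v$, its size is $|\bar a_v[J]+c|_w$, which is the value prescribed by $p$. The sizes at levels below $m$ are then also correct, by (A). $\square$

**5.2 Corollary.** For every complete type $p$, the space $p(\mathfrak C)$ is contractible.

*Proof.* Order each $\Sigma_n$, and order each $\mathcal T_m$ lexicographically. For $t=j/|\mathcal T_m|$, let $P_t$ be the sum of the maps $\pi_v$ over the first $j$ nodes of level $m$. This depends only on $t$, and such $t$ are dense in $[0,1]$.

We make two estimates in $G_0$. Both are universal, so they pass to $\mathfrak C$.

First, $|P_tx|_w\le|x|_w$ for all $w$. By (D), the maps $P_t$ are uniformly equicontinuous.

Second, suppose $|t-t'|\le1/|\mathcal T_{n+1}|$. Then $P_tx+P_{t'}x$ is supported in at most two cells of level $n+1$. An element supported in one such cell has all its sizes at level $n$ equal to $0$, by 2.3(3). Therefore $d(P_tx,P_{t'}x)\le2\cdot2^{-n}$, by (D).

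Fix $\bar b\in p(\mathfrak C)$. The map $(\bar a,t)\mapsto\bar a+P_t(\bar a+\bar b)$ is uniformly continuous. By 5.1 it takes values in the complete space $p(\mathfrak C)$. So it extends to a homotopy from the identity to the constant map $\bar b$. $\square$

The next theorem uses the particular choice of the sets $B_{n,i}$.

**5.3 Theorem.** Let $\langle\bar a_k:k<\omega\rangle$ be indiscernible over $A$. Put $p=\operatorname{tp}(\bar a_0/A)$ and $q=\operatorname{tp}(\bar a_0\bar a_1/A)$. For all $\delta>0$ and $\Delta<\omega$ there is $R$ such that every finite graph $\Gamma$ of degree at most $\Delta$ admits a map $h:\Gamma\to p(\mathfrak C)$ satisfying:

(a) if $u,u'$ are adjacent, then $d(h(u),h(u'))\le\delta$;

(b) if $u,u'$ are at graph distance greater than $R$, then $(h(u),h(u'))$ realizes $q$.

*Proof.* Choose $n$ with $2^{-n}\le\delta$ and $D:=n+2\ge\Delta$. Let $R=R_n$.

Say that two distinct edges of $\Gamma$ *conflict* if they lie on a common path with at most $R+1$ edges. Each edge conflicts with at most
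$$2(D+\dots+D^{R})\le4D^R<N_n$$
others. So we can greedily colour the edges by numbers below $N_n$ so that conflicting edges receive different colours.

For $s\in\Sigma_n$, let $\Gamma_s$ be the graph with the same vertices as $\Gamma$ and only the edges whose colour lies in $s$. A path with $R+1$ edges uses $R+1$ colours, whereas $|s|=R$. Hence

$(*)\qquad$ every connected component of $\Gamma_s$ has diameter at most $R$.

Number the components of $\Gamma_s$, and let $k_s(u)$ be the number of the component containing $u$. Define
$$h(u)=\sum_{v\in\mathcal T_n}\ \sum_{s\in\Sigma_n}\pi_{v^\frown s}\,\bar a_{k_s(u)}.$$
By 5.1, $h(u)$ realizes $p$.

*Clause (a).* Let $u,u'$ be joined by an edge of colour $i$, and let $x$ be any coordinate of $h(u)+h(u')$. If $i\in s$, then $k_s(u)=k_s(u')$, so $|x|_{v^\frown s}=0$ by (C). Thus for each $v\in\mathcal T_n$ the function $s\mapsto|x|_{v^\frown s}$ vanishes outside $B_{n,i}$. By (A) and 2.3(3), $|x|_v=0$. By (D), $\|x\|\le2^{-n}\le\delta$.

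*Clause (b).* By $(*)$, we have $k_s(u)\ne k_s(u')$ for every $s$. By 4.1 and 1.3, each pair $(\bar a_{k_s(u)},\bar a_{k_s(u')})$ realizes $q$. Now apply 5.1 to $q$. $\square$

We combine this with Gromov's use of expanders as an obstruction to embeddings [Gr03].

**5.4 Corollary.** Let $p,q$ be as in 5.3. Let $E$ be a Banach space of non-trivial type, and let $f:p(\mathfrak C)\to E$ be uniformly continuous. Then
$$\inf\{\|f(\bar a)-f(\bar b)\|:(\bar a,\bar b)\text{ realizes }q\}=0.$$

*Proof.* Given $\varepsilon>0$, choose $\delta$ such that $d(\bar a,\bar b)\le\delta$ implies $\|f(\bar a)-f(\bar b)\|\le\varepsilon$. Take $R$ from 5.3 for this $\delta$ and for the degree bound in 1.4.

For large $j$, at least half of the pairs of vertices of $\Gamma_j$ are at distance greater than $R$. Let $h:\Gamma_j\to p(\mathfrak C)$ be given by 5.3, and apply 1.4 to $\varepsilon^{-1}f\circ h$. We obtain such a pair $u,u'$ with
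$$\|f(h(u))-f(h(u'))\|^2\le2C\varepsilon^2.$$
The pair $(h(u),h(u'))$ realizes $q$, and $C$ depends only on $E$. $\square$

## §6 Shift sequences and embeddings of balls

In a Hilbert space, the vectors $k^{-1/2}(e_i+\dots+e_{i+k-1})$ move slowly as $i$ increases, and become orthogonal after $k$ steps. We show that nothing interpretable in $\mathfrak C$ behaves in this way. The use of Ramsey's theorem on $k$-element sets to obstruct embeddings follows Kalton [Ka07].

**6.1 Definition.** Let $k\ge 1$. A sequence $\langle\bar a_i:i<\omega\rangle$ is a *$k$-shift sequence over $A$* if, for $j\ge1$, the type $\operatorname{tp}(\bar a_i\bar a_{i+j}/A)$ depends only on $\min\{j,k\}$.

**6.2 Claim.** Let $\langle\bar a_i:i<\omega\rangle$ be a $k$-shift sequence over $A$. Fix finite sets $J,K$ and an element $c$ of the subgroup generated by $A$. Put
$$z_j=\bar a_0[J]+\bar a_j[K]+c.$$
Then for $1\le j<j'$ and $v\in\mathcal T_m$,
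$$|z_j|_v\ \le\ |z_k|_v\ \le\ \max\{|z_j|_v,|z_{j'}|_v\}+2^{-m}.$$

*Proof.* Write $\alpha_i=\bar a_i[J]+c$ and $\beta_i=\bar a_i[K]$. For $l\ge1$, the element $\alpha_i+\beta_{i+l}$ has the same sizes as $z_l$. If $l\ge k$, these are the sizes of $z_k$.

For the first inequality, use
$$\alpha_k+\beta_{k+j}=(\alpha_k+\beta_{2k})+(\alpha_0+\beta_{2k})+(\alpha_0+\beta_{k+j}).$$
All three summands have the sizes of $z_k$. By (B), $|z_j|_w\le|z_k|_w+2\cdot2^{-n}$ for $w\in\mathcal T_n$. Apply 2.9(1) and let $n\to\infty$.

For the second inequality, put $g=j'-j$. The following sum telescopes:
$$\alpha_0+\beta_{j+kg}=(\alpha_0+\beta_j)+\sum_{l<k}\Big[(\alpha_{lg}+\beta_{lg+j})+(\alpha_{lg}+\beta_{lg+j'})\Big].$$
The left side has the sizes of $z_k$. The right side consists of $2k+1$ summands, each having the sizes of $z_j$ or of $z_{j'}$. By (B),
$$|z_k|_w\le\max\{|z_j|_w,|z_{j'}|_w\}+2k\cdot2^{-n}\qquad(w\in\mathcal T_n).$$
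Apply 2.9(3) and let $n\to\infty$. $\square$

The error in 6.2 does not depend on $k$. This gives the following uniform bound.

**6.3 Lemma.** Let $(X,\rho)$ be an interpretable space over $A$, and let $\varepsilon>0$. There is $j_*$ such that, for every $k$ and every $k$-shift sequence over $A$ in $X$, some $j$ with $1\le j\le j_*$ satisfies
$$|\rho(\bar a_0,\bar a_j)-\rho(\bar a_0,\bar a_k)|\le\varepsilon.$$

*Proof.* The types over $A$ of pairs from $X$ form a compact space. By 3.4, its points are separated by the continuous functions $|\bar x[J]+\bar y[K]+c|_v$. So there are finitely many of these functions, and $\eta>0$, with the following property: if each of them takes values within $\eta$ on two given pairs, then $\rho$ takes values within $\varepsilon$ on these pairs.

Choose $m$ at least as large as the level of every node involved, and with $2^{-m}\le\eta/2$. Keep the same triples $(J,K,c)$, but let $v$ range over $\mathcal T_m$. By 2.9(1), the resulting functions $\theta_1,\dots,\theta_r$ have the same property, with the same $\eta$.

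Choose $j_*$ so that among any $j_*$ points of $[0,1]^r$, two are within $\eta/2$ in every coordinate. Given a $k$-shift sequence, we find $1\le j<j'\le j_*$ such that
$$|\theta_l(\bar a_0,\bar a_j)-\theta_l(\bar a_0,\bar a_{j'})|\le\eta/2\qquad(1\le l\le r).$$
By 6.2, $\theta_l(\bar a_0,\bar a_k)$ is within $\eta/2+2^{-m}\le\eta$ of $\theta_l(\bar a_0,\bar a_j)$ for every $l$. So $j$ is as required. $\square$

**6.4 Theorem.** Let $Y$ be the unit ball of an infinite-dimensional Banach space, or an atomless probability algebra. Then $Y$ has no uniform embedding into an interpretable space.

*Proof.* We first note the following.

$(*)\qquad$ For all $1\le k\le N$ there are points $y_S\in Y$, indexed by the $k$-element subsets of $\{0,\dots,N-1\}$, such that $d(y_S,y_{S'})\le(|S\triangle S'|/k)^{1/2}$ always, and $d(y_S,y_{S'})\ge1/2$ when $S\cap S'=\emptyset$.

In a Banach space, take $y_S=k^{-1/2}\sum_{i\in S}e_i$, with the $e_i$ from 1.5. In a probability algebra, take $y_S=\bigcap_{i\in S}E_i$, where the $E_i$ are independent events of measure $2^{-1/k}$. In the latter case $d(y_S,y_{S'})\le\min\{1,|S\triangle S'|/k\}$, and disjoint sets give independent events of measure $1/2$.

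Suppose $f:Y\to(X,\rho)$ is a uniform embedding, where $(X,\rho)$ is interpretable over $A$. Choose $\varepsilon>0$ such that points at distance $\ge1/2$ have images at distance $\ge3\varepsilon$. Take $j_*$ from 6.3. Then choose $k$ so large that points at distance $\le(2j_*/k)^{1/2}$ have images at distance $\le\varepsilon$.

Apply Ramsey's theorem and compactness to the families $\langle f(y_S)\rangle_S$, with $N$ arbitrarily large. We obtain tuples $\bar b_S\in X$, indexed by the $k$-element subsets of $\omega$, such that:

(i) $\rho(\bar b_S,\bar b_{S'})\le\varepsilon$ if $|S\triangle S'|\le2j_*$;

(ii) $\rho(\bar b_S,\bar b_{S'})\ge3\varepsilon$ if $S\cap S'=\emptyset$;

(iii) $\operatorname{tp}(\bar b_S\bar b_{S'}/A)$ depends only on the isomorphism type of $(S\cup S',<,S,S')$.

By (iii), the tuples $\bar a_i=\bar b_{\{i,\dots,i+k-1\}}$ form a $k$-shift sequence over $A$. By (i), $\rho(\bar a_0,\bar a_j)\le\varepsilon$ for all $j\le j_*$. By (ii), $\rho(\bar a_0,\bar a_k)\ge3\varepsilon$. This contradicts 6.3. $\square$

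## §7 The main theorem

**7.1 Theorem.** There is a complete continuous theory $T$ in a countable vocabulary, whose models are non-compact metric abelian groups with additional structure, such that:

1) $T$ is stable and eliminates quantifiers.

2) The set of realizations of every complete type in the monster model is contractible.

3) No non-compact interpretable space embeds uniformly into a Hilbert space, an $L^1$ space, or a Banach space of non-trivial type.

4) No unit ball of an infinite-dimensional Banach space, and no atomless probability algebra, embeds uniformly into an interpretable space.

*Proof.* Take the theory of 2.8. Part (1) is 3.4 and 4.1, part (2) is 5.2, and part (4) is 6.4.

For (3), recall that the square root of the $L^1$ metric is Hilbertian [Sch38]. So it suffices to treat a Banach space $E$ of non-trivial type.

Let $(X,\rho)$ be a non-compact interpretable space over $A$. For some $\varepsilon>0$ it contains an infinite $\varepsilon$-separated sequence. By Ramsey's theorem and compactness, it contains one which is indiscernible over $A$. Let $p,q$ be the types associated with this sequence as in 5.3. Then $p(\mathfrak C)\subseteq X$, and $\rho\ge\varepsilon$ on all realizations of $q$.

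Suppose $f:(X,\rho)\to E$ is a uniform embedding. By 1.2, $f$ is uniformly continuous with respect to $d$. Moreover, $\|f(\bar a)-f(\bar b)\|$ is bounded away from $0$ on the realizations of $q$. This contradicts 5.4. $\square$

**7.2 Corollary.** Let $M\prec\mathfrak C$ be small.

1) Even with parameters, $T$ interprets no infinite discrete structure, no ball of an infinite-dimensional Banach space, and no atomless probability algebra. The same holds for its reducts to the vocabulary of metric groups and to that of pure metric spaces, both of which are stable.

2) No imaginary type over $M$ is minimal, that is, non-algebraic with all its forking extensions algebraic. In particular, there is no strongly minimal imaginary.

3) Let $X$ be type-definable over $A$, and let $f$ map $X$ to a Hilbert space. If $\langle f(\bar a),f(\bar b)\rangle$ is a continuous function of $\operatorname{tp}(\bar a\bar b/A)$, then $f(X)$ is totally bounded.

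4) Give $\operatorname{Aut}(\mathfrak C/M)$ the topology of pointwise convergence. Every continuous isometric action of this group on a Banach space of non-trivial type is trivial. In particular, it has no non-trivial continuous unitary representation.

*Proof.* 1) A discrete space embeds uniformly into a Hilbert space. Now use 7.1 and 1.2.

2) Suppose $r$ is minimal. Two independent realizations of $r$ are at a fixed distance $\varepsilon>0$. So realizations at distance less than $\varepsilon$ are dependent, and hence interalgebraic over $M$.

Take a countable tuple representing a realization of $r$, and a Morley sequence in its type over $M$. Apply 5.3 to this sequence and a long path, with $\delta$ sufficiently small. This joins two independent realizations of $r$ by a finite chain of realizations with steps smaller than $\varepsilon$. The two ends are then interalgebraic over $M$, a contradiction.

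3) Apply 7.1(3) to $\rho(\bar a,\bar b)=\|f(\bar a)-f(\bar b)\|$.

4) Fix a point $\xi$ of the Banach space. By continuity, there is a countable tuple $\bar a$ such that $\|g\xi-\xi\|\to0$ as $d(g\bar a,\bar a)\to0$. Let $p=\operatorname{tp}(\bar a/M)$. By homogeneity, $f(g\bar a)=g\xi$ defines a uniformly continuous map on $p(\mathfrak C)$, and $\|f(\bar b)-f(\bar b')\|$ depends only on $\operatorname{tp}(\bar b\bar b'/M)$.

By 5.4, $f$ is constant on every $M$-indiscernible sequence in $p$. Any two realizations of $p$ can be placed in front of one Morley sequence independent from both. Hence $f$ is constant, and $\xi$ is fixed. $\square$

**7.3 Discussion.** The logarithms in 2.1 have two effects. They give the approximate ultrametric inequality (B), which yields stability. They also create the chain of subgroups $H_t$, which destroys superstability. We do not know how to keep the first effect without the second, and the following remain open.

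**7.4 Question.** 1) Does every superstable theory with non-compact models have a non-compact interpretable space which embeds uniformly into a Hilbert space?

2) Does every countable, uncountably categorical theory interpret either a strongly minimal set or the ball of an infinite-dimensional Hilbert space?
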